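\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Div}{\nabla\cdot}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Hs}{H_{\mathrm{sym}}}
\newcommand{\ep}{\varepsilon}

\title{On the fractional time derivatives of weak solutions of the Navier--Stokes equations and a conjecture of Shinbrot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper deals with the time regularity of Leray--Hopf solutions of the Navier--Stokes equations. Shinbrot conjectured in 1971 that they have square integrable time derivatives of every order smaller than $1/2$, as happens for the Stokes system and for plane flows.

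We show that the conjecture is false in three dimensions and that the exact exponent is $2/5$. For a residual set of finite energy data in the whole space, and without external force, no Leray--Hopf solution has a derivative of order larger than $2/5$. Such data exist also in a ball with the no-slip condition. The proof rests on small vortex rings that keep moving for a full viscous time, whose norms we estimate by a fractional duality in the time variable.
\end{abstract}

\section{Introduction}
Our subject is the regularity with respect to time of weak solutions of the Navier--Stokes system in a domain $\Omega\subseteq\R^3$,
\begin{equation}\label{nse}
\begin{cases}
\partial_t u-\Delta u+(u\cdot\nabla)u+\nabla p=f&\text{in }\Omega\times(0,T)\\
\Div u=0&\text{in }\Omega\times(0,T)\\
u=0&\text{on }\partial\Omega\times(0,T)\\
u(x,0)=u_0(x)&\text{in }\Omega.
\end{cases}
\end{equation}
Here $u$ is the velocity, $p$ is the pressure, and the viscosity is equal to one. Unless otherwise stated, $f=0$.

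The solutions of Leray~\cite{Leray} and Hopf~\cite{Hopf} exist for all data of finite energy, and the energy inequality gives them one space derivative in $L^2(\Omega\times(0,T))$. For a parabolic equation this should correspond to half a derivative in time. J.-L.~Lions~\cite{Lions} used the Fourier transform in time to obtain the derivatives of order smaller than $1/4$, and his estimate became a standard source of compactness. Shinbrot~\cite{Shinbrot} returned to the question and conjectured that weak solutions satisfy
\begin{equation}\label{conj}
u\in H^\alpha(0,T;L^2(\Omega))\qquad\text{for all }\alpha<\tfrac12 .
\end{equation}
Zhang~\cite{Zhang} proved the conjecture in two dimensions and obtained a conditional result in three dimensions.

Without additional hypotheses, interpolation gives the exponent $2/5$ in three dimensions. It gives $2(1+\sigma)/5$ if $L^2$ is replaced by a space of order $-\sigma$, see Proposition~\ref{upper}. These exponents appear, up to an arbitrarily small loss, in the work of Guermond~\cite{Guermond} on the suitability of Galerkin limits. To our knowledge, it was not known whether any exponent between $2/5$ and $1/2$ is admissible. We prove that none is.

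\subsection{Fractional duality and vortex rings}
One step of our proof uses a duality from the paper of Berselli and Romito~\cite{BR} on a vorticity seeding model, in which the normal flux at the wall oscillates rapidly in time. They lift the flux to a solenoidal field $G$ and control the term containing $\partial_tG$ by sharing the derivative between the two factors:
\begin{equation}\label{idea}
\Big|\int_0^T\!\!\int_\Omega u\cdot\partial_tG\,dx\,dt\Big|\le C\|u\|_{H^{\alpha}(0,T;L^2)}\|G\|_{H^{1-\alpha}(0,T;L^2)} .
\end{equation}
In this way they obtain exactly the regularity~\eqref{conj} for their linear problem, and then treat the non-linear one as a perturbation. We read~\eqref{idea} in the opposite direction, as a lower bound for $u$. If $G$ is an admissible test field, the equations express the left-hand side through $\iint u\otimes u:\nabla G$. So we look for a flow, and for a rapidly oscillating $G$, such that the contributions of many oscillations to this integral all have the same sign.

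The following heuristic computation indicates which flow to take. Consider an eddy of diameter $\ell$ and speed $A\approx\ell^{-3/2}$, so that its energy is of order one. It moves by its own diameter in a time $\ell/A$. If it keeps moving for the whole viscous time $\ell^2$, its squared $H^\alpha(L^2)$ norm is about
$$
\ell^2(A/\ell)^{2\alpha}\approx\ell^{2-5\alpha},
$$
and this is unbounded precisely for $\alpha>2/5$. If it lasts only for a time $\ell/A$, as guaranteed by the local existence theory, the same computation gives the threshold $1/2$. The difficulty is thus to follow the eddy for a number of turnover times proportional to its Reynolds number $A\ell$.

We use an axisymmetric vortex ring, together with several known facts about such flows. The maximum principle for $\omega_\theta/r$ goes back to Ladyzhenskaya~\cite{Lad} and to Ukhovskii and Yudovich~\cite{UY}. For its combination with the conservation of impulse, see Feng and \v{S}ver\'ak~\cite{FS} and Gallay and \v{S}ver\'ak~\cite{GS1}. The absence of steady Euler flows of this type with finite energy was shown by Jiu and Xin~\cite{JX}, and the identity by which we recover it is also used by Choi and Jeong~\cite{CJ}. Thin rings at large Reynolds number are described precisely in~\cite{GS2}. We need no description of the shape of the ring. It will be enough to know that it retains its energy and is never close to being steady, also in the presence of a wall and of a background flow.

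\subsection{Setting of the problem}
Let $\mathcal V(\Omega)$ be the set of solenoidal fields in $C_c^\infty(\Omega)$, and let $H$ and $V$ be its closures in $L^2$ and in $H^1$. Given $u_0\in H$ and $f\in L^1(0,T;L^2)$, a \emph{Leray--Hopf solution} is a field $u\in C_w([0,T];H)\cap L^2(0,T;V)$ with $u(0)=u_0$, which satisfies~\eqref{nse} when tested with solenoidal fields in $C_c^\infty(\Omega\times(0,T))$, and such that
$$
\|u(t)\|_{L^2}^2+2\int_0^t\|\nabla u\|_{L^2}^2\,ds\le\|u_0\|_{L^2}^2+2\int_0^t\!\!\int_\Omega f\cdot u\,dx\,ds\qquad\text{for all }t\in[0,T].
$$

We use cylindrical coordinates $(r,\theta,z)$, and $B_\rho$ is the ball of radius $\rho$ centred at the origin. A \emph{domain of revolution} is a domain that contains the origin and is invariant under rotations about the $z$-axis. Except in Theorem~\ref{forced}(a), we assume that
\begin{center}
$\Omega=\R^3$, or $\Omega$ is a smooth bounded domain of revolution (for instance, a ball).
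\end{center}
A field is \emph{symmetric} if it has the form $v_r(r,z)e_r+v_z(r,z)e_z$. This means that it commutes with all the orthogonal maps that fix the axis pointwise. The symmetric fields form a closed subspace $\Hs$ of $H$. By averaging over that group, the symmetric fields of $\mathcal V(\Omega)$ are dense in $\Hs$.

Finally, $\St$ is the Stokes operator in $H$. For $\sigma\ge0$ we set $V_\sigma=D((1+\St)^{\sigma/2})$ and denote its dual by $V_{-\sigma}$. Thus $V_0=H$ and $V_1=V$.

\subsection{Main results}
A set is called residual if it contains a countable intersection of open dense sets. By Baire's theorem, a residual subset of a Banach space is dense.

\begin{theorem}\label{main}
Let $f=0$. There is a residual set of data $u_0\in\Hs$ such that, for every $T>0$, every Leray--Hopf solution of~\eqref{nse}, symmetric or not, satisfies
$$
u\notin H^\alpha(0,T;L^2(\Omega))\qquad\text{for all }\alpha>\tfrac25 .
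$$
More generally, for $0\le\sigma<\frac32$ and $\alpha\geq0$,
\begin{equation}\label{sharp}
u\in H^\alpha(0,T;V_{-\sigma})\quad\Longleftrightarrow\quad\alpha\le\tfrac25(1+\sigma).
\end{equation}
If $\Omega=\R^3$, the same conclusions hold for a residual set of data in the whole space $H$.
\end{theorem}

Since the statement concerns every Leray--Hopf solution, \eqref{conj} cannot be restored by choosing a particular approximation scheme. If a force is allowed, the conjecture fails in every domain, and it can fail on every interval of time.

\begin{theorem}\label{forced}
{\rm(a)} Let $\Omega\subseteq\R^3$ be an arbitrary domain. There exist $T>0$, $u_0\in H$, a force $f$ which is compactly supported in space and bounded together with all its space derivatives, and a Leray--Hopf solution which belongs to $H^\alpha(0,T;L^2(\Omega))$ for no $\alpha>\frac25$.

{\rm(b)} Let $\Omega=\R^3$, $u_0=0$ and $T>0$. For a residual set of forces $f\in L^1(0,T;\Hs)$, no Leray--Hopf solution belongs to $H^\alpha(I;L^2(\R^3))$, whatever the open interval $I\subseteq(0,T)$ and the exponent $\alpha>\frac25$.
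\end{theorem}

\section{A result of existence of long-lived vortex rings}\label{sec2}
The aim of this section is to add a small and fast ring to a given symmetric flow, and to control the resulting solution during the viscous time of the ring.

\subsection{Function spaces}
We write $\|\cdot\|_p$ for the norm of $L^p$, and $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the scalar product of $L^2$. Elements of $H$ are extended by zero outside $\Omega$. For $W\in D(\St)$ we have
\begin{equation}\label{agmon}
\|\nabla^2W\|_{L^2(\Omega)}\le C\|\St W\|,\qquad\|W\|_\infty^2\le C\|\nabla W\|\,\|\St W\|.
\end{equation}
We shall use two classical facts, see~\cite{Serrin,Sohr}.

First, if $u_0\in D(\St)$ and $f=0$, there is a unique maximal solution $u\in C([0,T^*);D(\St))\cap C^1([0,T^*);H)$. It is smooth for $t>0$, and $\|\nabla u\|$ is unbounded if $T^*<\infty$. By uniqueness, it is symmetric if $u_0$ is.

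Second, let $v\in L^\infty(0,T;V)\cap L^2(0,T;D(\St))$ be a strong solution and let $u$ be a Leray--Hopf solution. If their forces differ by $f_1+\Div F$, the usual weak-strong argument gives
\begin{equation}\label{stab}
\sup_{[0,T]}\|u-v\|\le C\big(\|u(0)-v(0)\|+\|f_1\|_{L^1(0,T;L^2)}+\|F\|_{L^2(0,T;L^2)}\big)\exp\int_0^T\|v\|_\infty^2\,dt .
\end{equation}

\subsubsection{Fractional derivative}
For a Hilbert space $X$, the squared norm of $H^\alpha(\R;X)$ is $\int(1+\mu^2)^\alpha\|\widehat u(\mu)\|_X^2\,d\mu$, where $\widehat u$ is the unitary Fourier transform in time. The space $H^\alpha(I;X)$ consists of the restrictions to $I$ and carries the quotient norm.

Let $G\in C_c^\infty(\Omega\times I)$ be solenoidal and let $0<\alpha\le1$. We apply Parseval's identity to an arbitrary extension of $u$, write $|\mu|=|\mu|^\alpha|\mu|^{1-\alpha}$, and use H\"older's inequality. This gives the form of~\eqref{idea} that we need:
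\begin{equation}\label{dual}
\Big|\int_I(u,\partial_tG)\,dt\Big|\le\|u\|_{H^\alpha(I;V_{-\sigma})}\,\|G\|_{L^2(I;V_\sigma)}^{\alpha}\,\|\partial_tG\|_{L^2(I;V_\sigma)}^{1-\alpha}.
\end{equation}
The positive half of~\eqref{sharp} is a standard interpolation, for which we claim no novelty.

\begin{proposition}\label{upper}
If $f=0$ and $0\le\sigma\le\frac32$, every Leray--Hopf solution belongs to $H^{2(1+\sigma)/5}(0,T;V_{-\sigma})$.
\end{proposition}

\begin{proof}
We have $V_{3/2}\subset H^{3/2}(\Omega)\subset W^{1,3}(\Omega)$ and $|(u\otimes u,\nabla\phi)|\le\|u\|\,\|u\|_6\|\nabla\phi\|_3$. Hence $\partial_tu\in L^2(0,T;V_{-3/2})$. By reflection and truncation, $u$ extends to an element of $L^2(\R;V_1)\cap H^1(\R;V_{-3/2})$. For $\alpha=\frac25(1+\sigma)$ and $\lambda\ge1$,
$$
|\mu|^{2\alpha}\lambda^{-\sigma}=\lambda^{1-\alpha}(\mu^2\lambda^{-3/2})^\alpha\le\lambda+\mu^2\lambda^{-3/2},
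$$
and the spectral theorem for $1+\St$ gives the claim.
\end{proof}

\subsection{The stationary problem}
In this subsection we work in $\R^3$. Let $\kappa(x)=(-x_2,x_1,0)=re_\theta$. With a scalar function $\xi=\xi(r,z)$ we associate
\begin{equation}\label{BS}
\omega=\xi\kappa,\qquad\Psi=(-\Delta)^{-1}\omega,\qquad U=\curl\Psi .
\end{equation}
Then $U$ is symmetric and solenoidal, $\curl U=\omega$, and $\|\nabla U\|=\|\omega\|$. Moreover,
\begin{equation}\label{kin}
\begin{gathered}
\|\omega\|_1^2\le\|\xi\|_1\|r^2\xi\|_1,\qquad\|\omega\|^2\le\|\xi\|_\infty\|r^2\xi\|_1,\qquad\|U\|\le C\|\omega\|_1^{2/3}\|\omega\|^{1/3},\\
\|U\|_\infty\le C\|r^2\xi\|_1^{1/4}\|\xi\|_1^{1/4}\|\xi\|_\infty^{1/2}.
\end{gathered}
\end{equation}
The first line follows from the inequalities of H\"older and Sobolev, and the second is proved in~\cite{FS}. For $M\ge1$, let $\K_M$ be the set of the fields~\eqref{BS} such that
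$$
0\le\xi\le M,\qquad\int_{\R^3}(1+r^2)\xi\,dx\le M,\qquad\|U\|\ge M^{-1}.
$$
The next lemma says that these fields are uniformly far from solving the stationary Euler equations.

\begin{lemma}\label{unsteady}
There are $c_0,L>0$, depending only on $M$, with the following property. For each $U\in\K_M$ there is $\phi\in\mathcal V(\R^3)$, supported in a ball of radius $L$, such that
$$
\|\phi\|_{C^2}\le1\qquad\text{and}\qquad\int_{\R^3}U\otimes U:\nabla\phi\,dx\ge c_0 .
$$
\end{lemma}

\begin{proof}
By~\eqref{kin}, the set $\K_M$ is bounded in $H^1\cap L^\infty$. It is also bounded in $L^{12/7}$, since $\|U\|_{12/7}\le C\|\omega\|_{12/11}$. As $\|U\|\ge M^{-1}$, interpolation gives a lower bound for $\|U\|_{10/3}$. As in~\cite{PLL}, we sum the Gagliardo--Nirenberg inequality over a grid of unit cubes $Q$:
$$
\|U\|_{10/3}^{10/3}\le C\sup_Q\|U\|_{L^2(Q)}^{4/3}\,\|U\|_{H^1}^2 .
$$
Hence $\|U\|_{L^2(Q)}\ge c(M)>0$ for some $Q$. All rotated copies of $Q$ carry the same energy, and $\|U\|\le C(M)$. So $Q$ lies within a distance $C(M)$ of the axis.

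If the lemma is false, there are $U_n\in\K_M$ such that $|\int U_n\otimes U_n:\nabla\phi|\le\|\phi\|_{C^2}/n$ whenever $\phi\in\mathcal V(\R^3)$ is supported in a ball of radius $n$. We translate $U_n$ along the axis, so that the cubes found above stay in a bounded set. A subsequence converges, weakly in $H^1$ and strongly in $L^2_{\rm loc}$, to a symmetric solenoidal field $U\ne0$. We have $U\in H^1\cap L^\infty$ and $\omega=\curl U=\xi\kappa$, with $\xi\in L^1\cap L^\infty$. Moreover, $U$ is a stationary weak solution of the Euler equations.

Thus $\curl(\omega\times U)=0$, and for $r>0$ this reads $\Div(\xi U)=0$. Since $\xi U$ is bounded and the axis has codimension two, the last equation holds in all of $\R^3$. An integrable solenoidal field has zero integral, so
\begin{equation}\label{zero}
\int_{\R^3}\xi U_z\,dx=0 .
\end{equation}
On the other hand, $r\xi=\partial_zU_r-\partial_rU_z$ and $\partial_zU_z=-\partial_rU_r-U_r/r$. Therefore
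$$
r\xi U_z=\partial_z(U_rU_z)+\tfrac12\partial_r(U_r^2-U_z^2)+\frac{U_r^2}{r},
$$
and integration over $r>\ep$ gives
$$
\frac1{2\pi}\int_{\{r>\ep\}}\xi U_z\,dx\ge\int_\R\int_\ep^\infty\frac{U_r^2}{r}\,dr\,dz-\frac12\int_\R U_r^2(\ep,z)\,dz .
$$
Since $|U_r|/r\le|\nabla U|$, the double integral is finite also for $\ep=0$. Consequently the last term tends to zero along some sequence $\ep\to0$, and~\eqref{zero} yields $U_r=0$. Then $\partial_zU_z=0$, and $U\in L^2$ forces $U=0$. This is a contradiction.
\end{proof}

\subsection{The linear evolution problem}
Fix once and for all a non-zero radial function $\xi_*\in C_c^\infty(B_1)$ with $0\le\xi_*\le1$. Let $A=A(\ell)$ be such that
\begin{equation}\label{A}
A\ell\to\infty\quad\text{and}\quad A\ell^{3/2}\to0\qquad\text{as }\ell\to0 .
\end{equation}
We always take $\ell<1$ so small that $\ell^{-1}\le A\le\ell^{-3/2}$. Choose $R>0$ with $B_{4R}\subseteq\Omega$, and a radial $\chi\in C_c^\infty(B_{3R})$ equal to one on $B_{2R}$. We set
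$$
\xi_0(x)=A\ell^{-2}\xi_*(x/\ell),\qquad Z_0=\curl(\chi\Psi_0),
$$
where $\Psi_0$ and $U_0$ are associated with $\xi_0$ by~\eqref{BS}. The field $Z_0\in\mathcal V(B_{3R})$ is symmetric. By scaling, and since $\|\Psi_0\|_6+\|\nabla\Psi_0\|\le C\|U_0\|$,
\begin{equation}\label{Z0}
\|Z_0\|\le CA\ell^{3/2}\to0,\qquad\|Z_0\|_{H^1}\le CA\ell^{1/2}.
\end{equation}

Given a symmetric background $b\in D(\St)$, let $u$ be the maximal strong solution on $[0,T^*)$ with $f=0$ and
$$
u(0)=b+Z_0 .
$$
From now on, the constants $C_*$ and $c_*$ depend only on $\xi_*$. The constants $C$ may also depend on $\Omega$, $R$, the cut-off functions and $b$, but never on $\ell$.

To follow the ring inside the flow $u$, we solve the linear problem
\begin{equation}\label{xi}
\partial_t\xi+u\cdot\nabla\xi=\Delta\xi+\frac2r\partial_r\xi\quad\text{in }\R^3\times(0,T^*),\qquad\xi(0)=\xi_0 .
\end{equation}
If $r$ is regarded as the radial variable of $\R^4$, this is the heat equation in $\R^5$ with a drift. The drift is bounded and H\"older continuous on compact subintervals of $[0,T^*)$. Hence there is a unique bounded classical solution $\xi(r,z,t)$, and it has Gaussian decay in space together with the derivatives appearing in~\eqref{xi}, see~\cite{Friedman}.

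We define $\omega$, $\Psi$ and $U$ by~\eqref{BS}, and we put
$$
w=u-U\quad\text{in }\R^3,\qquad N=\omega\times u .
$$
By symmetry, $\curl N=(u\cdot\nabla\xi)\kappa$ and $\Delta\omega=(\Delta\xi+\frac2r\partial_r\xi)\kappa$. So $\partial_t\omega-\Delta\omega=-\curl N$, and
\begin{equation}\label{U}
\partial_t\Psi-\Delta\Psi=E,\qquad\partial_tU-\Delta U=\curl E=-N+\nabla q,
\end{equation}
where $E=-\curl(-\Delta)^{-1}N$ and $q=\Delta^{-1}\Div N$.

\begin{lemma}\label{linear}
There are $\delta\in(0,1)$ and $M,C_1\ge1$, depending only on $\xi_*$, such that the following holds for small $\ell$. Set $T_\ell=\delta\ell^2$ and $d=C_1\ell^{1/2}$. Assume that $t_1\le\min(T^*,T_\ell)$ and
\begin{equation}\label{boot}
\int_0^{t_1}\|w\|_\infty^2\,dt\le1 .
\end{equation}
Then, for $0\le t<t_1$, the field $y\mapsto A^{-1}U(\ell y,t)$ belongs to $\K_M$, and
\begin{gather}
\|\omega\|_1\le C_*A\ell^2,\qquad\|\omega\|\le C_*A\ell^{1/2},\qquad\|U\|_\infty\le C_*A,\label{size}\\
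\|\omega\|_{L^1(|x|>d)}+\|\omega\|_{L^\infty(|x|>d)}\le\ell^2,\label{tail}\\
|\nabla^k\Psi(x,t)|\le C_*\big(A\ell^2|x|^{-1-k}+\ell^2\big)\qquad\text{for }|x|\ge2d,\quad k=0,1.\label{far}
\end{gather}
\end{lemma}

\begin{proof}
Note that~\eqref{boot} implies $\int_0^{t_1}\|w\|_\infty\,dt\le\delta^{1/2}\ell$. The maximum principle gives $0\le\xi\le A\ell^{-2}$. Integrating~\eqref{xi} over $\R^3$ against $1$ and $r^2$, we find
$$
\frac d{dt}\int\xi\,dx=-4\pi\int_\R\xi(0,z,t)\,dz\le0,\qquad\frac d{dt}\int r^2\xi\,dx=2\int ru_r\xi\,dx .
$$
In particular, $\|\xi\|_1\le C_*A\ell$. The function $-rU_r\xi$ is the third component of $\omega\times U=\Div(U\otimes U)-\frac12\nabla|U|^2$, so its integral vanishes. Hence $u_r$ may be replaced by $w_r$, and
$$
\Big|\frac d{dt}\|r^2\xi\|_1^{1/2}\Big|\le\|w\|_\infty\|\xi\|_1^{1/2}.
$$
It follows that $\|r^2\xi\|_1\le C_*A\ell^3$. Now~\eqref{kin} gives~\eqref{size} and $\|U\|\le C_*A\ell^{3/2}$, with constants independent of $\delta$.

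From~\eqref{U} we get $\frac12\frac d{dt}\|U\|^2+\|\omega\|^2=-(\omega\times w,U)$. Therefore
$$
\big|\|U(t)\|^2-\|U_0\|^2\big|\le C_*(\delta+\delta^{1/2})A^2\ell^3 .
$$
Since $\|U_0\|^2=c_*A^2\ell^3$, we can fix $\delta$ so that $\|U(t)\|^2\ge\frac12\|U_0\|^2$. The rescaled field is associated with $\ell^2A^{-1}\xi(\ell y,t)$, and so it lies in $\K_M$ for a suitable $M$.

For each unit vector $e\in\R^5$, the function
$$
A\ell^{-2}\exp\Big(1+\frac t{\ell^2}+\frac1\ell\int_0^t\|u\|_\infty\,ds-\frac{e\cdot X}\ell\Big),\qquad X\in\R^5,
$$
is a supersolution of~\eqref{xi} and dominates $\xi_0$ at $t=0$. If $C_1$ is large, then $\int_0^{t_1}\|u\|_\infty\,dt\le C_*A\ell^2+\ell\le d/2$. By comparison,
$$
\xi(x,t)\le A\ell^{-2}\exp\Big(2-\frac{|x|}{2\ell}\Big)\qquad\text{for }|x|\ge d .
$$
As $d/\ell\ge\ell^{-1/2}$, this implies~\eqref{tail} for small $\ell$. Finally, \eqref{far} follows by splitting the Newtonian potential of $\omega$ into the contributions of $B_d$ and of its complement.
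\end{proof}

\subsection{The non-linear problem}
We now remove the assumption~\eqref{boot}.

\begin{proposition}\label{ring}
If $\ell$ is small enough, depending on $b$, then $T^*>T_\ell$ and~\eqref{boot} holds with $t_1=T_\ell$.
\end{proposition}

\begin{proof}
Let $t_1\le\min(T^*,T_\ell)$ be the largest time for which~\eqref{boot} holds. We work on $[0,t_1)$ and assume $4d<R$.

\emph{Step 1: reduction to homogeneous boundary data.} The field $U$ has a time dependent trace on $\partial\Omega$, including a normal flux. We remove it by setting
$$
Z=\curl(\chi\Psi),\qquad W=u-Z .
$$
Then $W(t)\in D(\St)$ is symmetric and $W(0)=b$. The lifting $U-Z$ vanishes in $B_{2R}$, and by~\eqref{far} it is bounded by $C$ in $\R^3$. From~\eqref{U},
$$
\partial_tZ-\Delta Z=-\chi N+\nabla(\chi q)+g_1,\qquad g_1=\nabla\chi\times E-q\nabla\chi-\curl\big(2(\nabla\chi\cdot\nabla)\Psi+\Psi\Delta\chi\big).
$$
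We write the convective term of~\eqref{nse} as $\curl u\times u$ plus a gradient, and we obtain
\begin{equation}\label{W}
\partial_tW-\Delta W+\curl W\times u+\nabla\pi=g,\qquad g=-g_1-(\curl Z-\chi\omega)\times u .
\end{equation}

The force $g$ vanishes outside the shell $\Sigma=B_{3R}\setminus B_{2R}$. By~\eqref{tail}, \eqref{far} and interior elliptic regularity, $\|\Psi\|_{H^2(\Sigma)}\le C$. By~\eqref{far}, the field $\curl Z-\chi\omega=\nabla\chi\times U+\curl(\nabla\chi\times\Psi)$ is bounded by $C$. Both $E$ and $q$ are convolutions of $N$ with kernels bounded by $C|x|^{-2}$. Thus~\eqref{size} and~\eqref{tail} give, on $\Sigma$,
$$
|E|+|q|\le CA\ell^2\|u\|_\infty\le C(A^2\ell^2+\|w\|_\infty)\le C(\ell^{-1}+\|w\|_\infty).
$$
Since $\|u\|\le\|b+Z_0\|\le C$ and $t_1\le\ell^2$, we conclude that
\begin{equation}\label{g}
\int_0^{t_1}\|g\|^2\,dt\le C .
\end{equation}

\emph{Step 2: the coupled estimate.} We cannot use the bound $\|U\|_\infty\le C_*A$ in~\eqref{W}, because $A^2T_\ell\to\infty$. Instead, we exploit the vanishing of $\curl W$ on the axis. Write $\curl W=\eta\kappa$. For an axisymmetric azimuthal field one has $|\eta|\le|\nabla(\eta\kappa)|$, so $\|\eta\|_{L^2(\Omega)}\le C\|\St W\|$. From~\eqref{size} in $B_{2d}$ and~\eqref{far} outside it,
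$$
\sup_{B_R}r|U|\le C(A\ell^{1/2}+1)\le C\ell^{-1},\qquad\sup_{|x|\ge R}|U|\le C .
$$
Let $\zeta\in C_c^\infty(B_{2R})$ be radial and equal to one on $B_R$. Then
$$
\|\curl W\times u\|\le C\ell^{-1}\|\zeta\eta\|+C(1+\|w\|_\infty)\|\nabla W\| .
$$
Testing~\eqref{W} with $\St W$, we get
\begin{equation}\label{e1}
\frac d{dt}\|\nabla W\|^2+\|\St W\|^2\le C\ell^{-2}\|\zeta\eta\|^2+C(1+\|w\|_\infty^2)\|\nabla W\|^2+C\|g\|^2 .
\end{equation}

In $B_{2R}$ we have $\eta=(\curl u)_\theta/r-\xi$, and both terms solve the differential equation in~\eqref{xi}. We multiply this equation for $\eta$ by $2\zeta^2\eta$ and integrate by parts. The term produced on the axis is $-4\pi\int_\R(\zeta\eta)^2(0,z,t)\,dz\le0$, so that
$$
\frac d{dt}\|\zeta\eta\|^2\le\int\eta^2\Big(u\cdot\nabla\zeta^2+\Delta\zeta^2-\frac2r\partial_r\zeta^2\Big)dx .
$$
The function $r^{-1}\partial_r\zeta^2$ is bounded, and $|u|\le C+\|w\|_\infty$ on the support of $\nabla\zeta$. Since $\nabla\zeta^2=2\zeta\nabla\zeta$, Young's inequality gives a constant $C_2$, independent of $\ell$, such that
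\begin{equation}\label{e2}
\frac d{dt}\|\zeta\eta\|^2\le C_2\|\St W\|^2+C(1+\|w\|_\infty^2)\|\zeta\eta\|^2 .
\end{equation}

\emph{Step 3: conclusion.} By~\eqref{e1} and~\eqref{e2}, the quantity $Y=\|\nabla W\|^2+(2C_2)^{-1}\|\zeta\eta\|^2$ satisfies
$$
Y'+\tfrac12\|\St W\|^2\le C(\ell^{-2}+\|w\|_\infty^2)Y+C\|g\|^2,\qquad Y(0)\le C\|b\|_{H^2}^2 .
$$
The integral of $\ell^{-2}+\|w\|_\infty^2$ over $(0,t_1)$ is at most $2$. Gronwall's lemma and~\eqref{g} give $\sup Y+\int_0^{t_1}\|\St W\|^2\,dt\le C$. Since $w=W-(U-Z)$, inequality~\eqref{agmon} yields
$$
\int_0^{t_1}\|w\|_\infty^2\,dt\le C\int_0^{t_1}(1+\|\St W\|)\,dt\le C\ell .
$$
For small $\ell$ this is less than one, and hence $t_1=\min(T^*,T_\ell)$. Finally, $\|\nabla u\|\le\|\nabla W\|+\|\nabla Z\|\le C(1+A\ell^{1/2})$ on $[0,t_1)$, which excludes $T^*\le T_\ell$.
\end{proof}

\section{The proof of Theorems~\ref{main} and~\ref{forced}}
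We first attach an oscillating test field to the solutions of Section~\ref{sec2}. We then transfer the resulting lower bound to generic data.

\subsection{Construction of the test field}
Let $c_0$ and $L$ be given by Lemma~\ref{unsteady}, with the constant $M$ of Lemma~\ref{linear}. A solenoidal $G\in C_c^\infty(\Omega\times(0,T_\ell))$ will be called a \emph{test field of scale $\ell$} if each $G(\cdot,t)$ is supported in a ball of radius $L\ell$ and
\begin{equation}\label{G}
|\partial_t^j\nabla^kG|\le C_3(A/\ell)^j\ell^{-k},\qquad j=0,1,\quad k=0,1,2 .
\end{equation}
The constant $C_3$ depends only on $\xi_*$ and is fixed in the next proof. We set
$$
\Lambda_G(u)=-\int(u,\partial_tG)\,dt .
$$

\begin{lemma}\label{test}
There is $c_1>0$, depending only on $\xi_*$, with the following property. If $u$ is the solution of Proposition~\ref{ring} and $\ell$ is small enough, there is a test field $G$ of scale $\ell$, supported in $B_{3d}\times(0,T_\ell)$, such that
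$$
\Lambda_G(u)\ge2c_1A^2\ell^4 .
$$
\end{lemma}

\begin{proof}
Let $\widetilde U(y,s)=A^{-1}U(\ell y,\ell s/A)$ for $0\le s<s_\ell:=\delta A\ell$, and define $\widetilde w$ in the same way. Then $\widetilde U(s)\in\K_M$ and $\int_0^{s_\ell}\|\widetilde w\|_\infty^2\,ds\le(A\ell)^{-1}\le1$. If $P$ is the Leray projector of $\R^3$, equation~\eqref{U} becomes
$$
\partial_s\widetilde U=(A\ell)^{-1}\Delta\widetilde U-P\big[\curl\widetilde U\times(\widetilde U+\widetilde w)\big].
$$
Thus $\|\partial_s\widetilde U\|_{H^{-1}}\le C_*(1+\|\widetilde w\|_\infty)$. Interpolating with the bound in $H^1$, we obtain
$$
\|\widetilde U(s)-\widetilde U(s')\|\le C_*|s-s'|^{1/4}\qquad\text{for }|s-s'|\le1 .
$$
Hence we can fix $\tau\in(0,1)$, depending only on $\xi_*$, so that the field $\phi_m$ given by Lemma~\ref{unsteady} for $\widetilde U(m\tau)$ satisfies
$$
\int\widetilde U(s)\otimes\widetilde U(s):\nabla\phi_m\,dy\ge\frac{c_0}2\qquad\text{for }m\tau\le s<(m+1)\tau,\quad0\le m<J:=\lfloor s_\ell/\tau\rfloor .
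$$
Fix a non-negative $\beta\in C_c^\infty(0,1)$ with integral one, and define
$$
G(x,t)=\sum_{m=0}^{J-1}\beta\Big(\frac{At}{\ell\tau}-m\Big)\phi_m\Big(\frac x\ell\Big).
$$
The terms have disjoint supports in time, so~\eqref{G} holds. By the choice of $\phi_m$, the support of $\phi_m(\cdot/\ell)$ contains a point where $|U(\cdot,m\tau\ell/A)|\ge c_*A$. By~\eqref{far}, however, $|U|\le C_*A\ell$ outside $B_{2d}$. For small $\ell$ this support therefore meets $B_{2d}$, and it is contained in $B_{3d}\subset\Omega$.

Since $s_\ell\to\infty$, we may assume $J\tau\ge s_\ell/2$. Returning to the original variables,
$$
\iint U\otimes U:\nabla G\,dx\,dt\ge A\ell^3\,\frac{c_0}2J\tau\ge\frac{c_0\delta}4A^2\ell^4 .
$$
The weak formulation of~\eqref{nse} gives $\Lambda_G(u)=\iint(u\otimes u:\nabla G+u\cdot\Delta G)\,dx\,dt$. We insert $u=U+w$ and use $\|\nabla G(t)\|_1\le C_*\ell^2$ and $\|\Delta G(t)\|_1\le C_*\ell$. By~\eqref{boot} and~\eqref{size}, the remaining terms are bounded by
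$$
C_*\int_0^{T_\ell}\Big[\ell^2\big(A\|w\|_\infty+\|w\|_\infty^2\big)+\ell\big(A+\|w\|_\infty\big)\Big]dt\le C_*(A\ell^3+\ell^2).
$$
This is $o(A^2\ell^4)$, because $A\ell\to\infty$. The lemma follows with $c_1=c_0\delta/16$.
\end{proof}

\subsubsection{Estimate of the fractional norms in terms of $\ell$}
Let $G$ be any test field of scale $\ell$, and let $0\le\sigma<\frac32$. We have $\|\phi\|_{V_\sigma}\le C\|\phi\|^{1-\sigma/2}\|\phi\|_{H^2}^{\sigma/2}$ for $\phi\in\mathcal V(\Omega)$. Hence~\eqref{G} gives
$$
\|G\|_{L^2(0,T_\ell;V_\sigma)}\le C\ell^{5/2-\sigma},\qquad\|\partial_tG\|_{L^2(0,T_\ell;V_\sigma)}\le C(A/\ell)\,\ell^{5/2-\sigma}.
$$
Suppose that $T\ge T_\ell$ and that a field $u$ satisfies
\begin{equation}\label{large}
\Lambda_G(u)\ge c_1A^2\ell^4 .
\end{equation}
For $0<\alpha\le1$, the duality~\eqref{dual} then implies
\begin{equation}\label{lower}
\|u\|_{H^\alpha(0,T;V_{-\sigma})}\ge c\,A^{1+\alpha}\ell^{5/2+\sigma-\alpha},
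\end{equation}
where $c>0$ depends only on $\xi_*$. We now choose
$$
A=\ell^{-3/2}|\log\ell|^{-1},
$$
which satisfies~\eqref{A}. The right-hand side of~\eqref{lower} becomes $c\,\ell^{1+\sigma-5\alpha/2}|\log\ell|^{-1-\alpha}$. Consequently, \emph{if~\eqref{large} holds for test fields of arbitrarily small scale, then $u\notin H^\alpha(0,T;V_{-\sigma})$ for all $\alpha>\frac25(1+\sigma)$}.

\subsection{Comparison of solutions with different initial data}
\begin{proof}[Proof of Theorem~\ref{main}]
In view of Proposition~\ref{upper}, only the negative statements remain to be proved. For later use, let $D\subseteq\Omega$ be any domain of revolution, and choose $R$ with $B_{4R}\subseteq D$. Let $X$ be the closure in $L^2$ of the symmetric fields of $\mathcal V(D)$. For $D=\Omega$ we have $X=\Hs$.

Let $\mathcal O_n$ be the set of those $u_0\in X$ for which there are a number $\ell<1/n$, a test field $G$ of scale $\ell$ with spatial support in $B_{1/n}$, and a neighbourhood of $u_0$ in $X$, such that~\eqref{large} holds for every Leray--Hopf solution on $[0,T_\ell]$ starting in that neighbourhood. This set is open by definition.

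Let $b\in\mathcal V(D)$ be symmetric. For all small $\ell$, Proposition~\ref{ring} gives a strong solution on $[0,T_\ell]$ with datum $b+Z_0\in X$, and Lemma~\ref{test} applies to it. With $\ell$ fixed, \eqref{stab} shows that every Leray--Hopf solution with a sufficiently close datum satisfies~\eqref{large}. So $b+Z_0\in\mathcal O_n$ for all small $\ell$, and by~\eqref{Z0} the set $\mathcal O_n$ is dense.

If $u_0\in\bigcap_n\mathcal O_n$ and $T>0$, every Leray--Hopf solution on $[0,T]$ with datum $u_0$ satisfies~\eqref{large} for test fields of arbitrarily small scale. This proves the assertions in $\Hs$.

Now let $\Omega=\R^3$. We define $\mathcal O_n$ in the same way, but with $X=H$ and with no restriction on the position of the support of $G$. Only the density needs a new argument. Take any $b\in\mathcal V(\R^3)$, and let $u^b$ be its local strong solution. Let $u^\ell$ and $G$ be given by Proposition~\ref{ring} and Lemma~\ref{test} with zero background, where $\ell<1/n$ is so small that $u^b$ exists on $[0,T_\ell]$. For $y\in\R^3$, the field $v^y=u^b+u^\ell(\cdot-y)$ is a strong solution with force $\Div F^y$, where
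$$
F^y=u^b\otimes u^\ell(\cdot-y)+u^\ell(\cdot-y)\otimes u^b .
$$
Keep $\ell$ fixed and let $|y|\to\infty$. Both solutions belong to $L^4(\R^3\times(0,T_\ell))$, so $F^y\to0$ in $L^2(0,T_\ell;L^2)$. Moreover, $\int_0^{T_\ell}\|v^y\|_\infty^2\,dt$ stays bounded and $\Lambda_{G(\cdot-y)}(v^y)\to\Lambda_G(u^\ell)$. By~\eqref{stab}, we have $b+Z_0(\cdot-y)\in\mathcal O_n$ for large $|y|$. The distance of this datum from $b$ is $\|Z_0\|$, which is arbitrarily small.
\end{proof}

\subsection{The problem with an external force}
\begin{proof}[Proof of Theorem~\ref{forced}]
(a) After a translation, we may assume $B_{5\rho}\subseteq\Omega$. We apply the previous proof in $\R^3$ with $D=B_\rho$, and we pick $u_0\in\bigcap_n\mathcal O_n$. Leray's construction provides a Leray--Hopf solution $u$ in $\R^3$, with pressure $p=(-\Delta)^{-1}\partial_i\partial_j(u_iu_j)$, which satisfies the local energy inequality up to $t=0$, see~\cite{CKN}. The datum vanishes for $|x|>\rho$. Hence $(u,p)$, extended by zero to negative times, is a suitable weak solution in that region.

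We recall the $\ep$-regularity theorem in the form of~\cite[Lemma~2.2]{ESS}. If the integral of $|u|^3+|p|^{3/2}$ over a backward parabolic cylinder of radius $a$ is at most $\ep_0a^2$, with $\ep_0$ an absolute constant, then $u$ and all its space derivatives are bounded in the cylinder of half the radius. Now $\int_0^T\!\int_{\R^3}(|u|^3+|p|^{3/2})\to0$ as $T\to0$. So, for small $T$, we can apply the theorem to cylinders of radius $\rho/2$ with top at time $T$. All space derivatives of $u$ are therefore bounded for $0<t<T$ in a neighbourhood of the shell $2\rho\le|x|\le5\rho$. In a smaller neighbourhood the same holds for $p$, by its integral representation and the energy bound. By the equation, it then holds for $\partial_tu$.

Let $\psi\in C_c^\infty(B_{4\rho})$ be equal to one near $\overline B_{3\rho}$. Let $\mathcal B$ be the Bogovski\u{\i} operator of the shell $3\rho<|x|<4\rho$, a right inverse of the divergence on functions of zero mean that preserves smoothness and compact support~\cite{Galdi}. Since $\int u\cdot\nabla\psi\,dx=0$, we may define
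$$
v=\psi u-\mathcal B(u\cdot\nabla\psi),\qquad f=\partial_tv-\Delta v+(v\cdot\nabla)v+\nabla(\psi p).
$$
The field $v$ is solenoidal, is supported in $\overline B_{4\rho}$, and coincides with $u$ in $B_{3\rho}$. The force $f$ is supported in the closure of the shell, and it is bounded with all its space derivatives.

Take $\psi_1\in C_c^\infty(B_{3\rho})$, non-negative and equal to one near $\overline B_{2\rho}$. We add the local energy inequality for $u$ with weight $\psi_1$ to the classical energy identity for $v$ with weight $1-\psi_1$. The flux terms cancel, and we obtain the energy inequality for $v$. Thus $v$ is a Leray--Hopf solution in $\Omega$. For large $n$, the test fields attached to $u_0\in\mathcal O_n$ are supported where $v=u$. Hence $v$ satisfies~\eqref{large} at arbitrarily small scales. Estimate~\eqref{lower} with $\sigma=0$ requires no regularity of $\Omega$, and it gives the claim.

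(b) Fix a rational $t_0\in(0,T)$. Define the open set $\mathcal O_{n,t_0}\subseteq L^1(0,T;\Hs)$ as in the previous proof, with forces in place of initial data and with test fields translated in time to $(t_0,t_0+T_\ell)\subset(0,T)$. Every open interval contains $[t_0,t_0+T_\ell]$ for some rational $t_0$ and all small $\ell$. So it suffices to show that each $\mathcal O_{n,t_0}$ is dense.

The symmetric solenoidal forces $f\in C_c^\infty(\R^3\times(0,T))$ that vanish near $t=t_0$ are dense. For such a force and zero initial datum, there is a symmetric strong solution $v\in C([0,T];H^2)$, see~\cite{Lad,UY,LMNP}. Let $u$ be given by Proposition~\ref{ring} with $b=v(t_0)$, where $\ell$ is so small that $f=0$ on $[t_0,t_0+T_\ell]$. Let $\gamma_\ep$ vanish on $[0,t_0-\ep]$ and increase linearly to one on $[t_0-\ep,t_0]$. Set
$$
v^\ep(t)=v(t)+\gamma_\ep(t)Z_0\quad\text{for }t\le t_0,\qquad v^\ep(t)=u(t-t_0)\quad\text{for }t_0\le t\le t_0+T_\ell .
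$$
This is a strong solution, with a force $f^\ep\in L^1(0,T;\Hs)$ that differs from $f$ only on $(t_0-\ep,t_0)$. There the difference is $\ep^{-1}Z_0$ plus a term which is bounded in $H$ uniformly in $\ep$. For small $\ep$ we thus have $\|f^\ep-f\|_{L^1(0,T;H)}\le2\|Z_0\|$. Lemma~\ref{test} and~\eqref{stab} give $f^\ep\in\mathcal O_{n,t_0}$, and~\eqref{Z0} completes the proof.
\end{proof}

\begin{remark}
A small amount of extra regularity of the datum does not restore~\eqref{conj}. Let $0<s<\frac12$. In the proof of Theorem~\ref{main}, take the closure $X$ in $H^s(\R^3)$ and choose $A=\ell^{s-3/2}|\log\ell|^{-1}$. Then~\eqref{A} holds, and $\|Z_0\|_{H^s}\to0$ by~\eqref{Z0} and interpolation. By~\eqref{lower}, for a residual set of data in $X$, no Leray--Hopf solution belongs to $H^\alpha(0,T;L^2)$ when
$$
\alpha>\frac{2(1+s)}{5-2s}.
$$
This threshold is smaller than $\frac12$ for every $s<\frac16$.
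\end{remark}

\begin{remark}
Theorem~\ref{main} does not assert that singularities form at positive times. The loss of regularity is produced by smaller and smaller rings, whose life spans shrink to $t=0$. It is nevertheless a non-linear effect, because the Stokes flow with the same datum lies in $L^2(0,T;V)\cap H^1(0,T;V_{-1})\subset H^{1/2}(0,T;H)$. The symmetry is what allows us to control each ring for a viscous time. We do not know whether the force in Theorem~\ref{forced}(a) can be removed in a bounded domain without an axis of symmetry.
\end{remark}

\end{document}
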